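\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ep}{\epsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dM}{{\partial M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf Claim #1:}}

\title[Yang--Mills flow with Dirichlet condition]{Global existence for the four dimensional Yang--Mills flow with Dirichlet boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Yang--Mills flow
\[ \partial_tA=-D_A^*F_A\ \mbox{ in } M,\qquad A|_{\dM}=A_\partial, \]
where $M$ is a compact Riemannian four-manifold with boundary. We prove that no energy concentrates at $\dM$ in finite time. Combined with Waldron's interior theorem, this shows that every smooth solution exists for all time. No convexity, symmetry or smallness is assumed.
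\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with finite time singularities of the Dirichlet problem for the Yang--Mills flow
\begin{equation}\label{ym}
\left\{\begin{array}{ll}
\partial_tA=-D_A^*F_A & \mbox{in } M\times[0,T),\\
A|_{\dM}=A_\partial & \mbox{on } \dM\times[0,T).
\end{array}\right.
\end{equation}
Here $M$ is a smooth compact Riemannian four-manifold with boundary, $E\to M$ is a Euclidean vector bundle with compact structure group, and $A(t)$ is a connection on $E$ with curvature $F_A$. We write $A|_{\dM}$ for the connection induced on $E|_{\dM}$. The datum $A_\partial$ is smooth and independent of $t$.

On closed manifolds the question of long time existence is settled. The flow is global in dimensions two and three (R\aa de \cite{r1}), and it can blow up in dimensions five and higher (Naito \cite{n}). In the critical dimension four, the following is known.

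\medskip (P1) ({\bf singularities are bubbles}) The flow can be continued as long as its energy does not concentrate at a point (Struwe \cite{st}, Schlatter \cite{sch}).

\smallskip (P2) ({\bf no bubbles in finite time}) Let $A$ be a smooth solution of the flow on $U\times[0,T)$, $T<\infty$, where $U$ is a Riemannian four-manifold without boundary, not necessarily complete. If $\sup_t\int_U|F_A|^2+\int_0^T\!\int_U|D_A^*F_A|^2<\infty$, then
\[ \lim_{r\to0}\limsup_{t\to T}\int_{B_r(x)}|F_{A(t)}|^2=0\quad\mbox{for all }x\in U \]
(Waldron \cite[Theorem 1.1]{w}; the equivariant case is due to Schlatter, Struwe and Tahvildar-Zadeh \cite{sst}).

\medskip\noindent Less is known in the presence of a boundary. The stationary Dirichlet problem in dimension four was solved by Marini \cite{m}; see also Isobe--Marini \cite{im}. Donaldson \cite{d} treated the flow of Hermitian metrics on holomorphic bundles over K\"ahler manifolds with boundary. Charalambous and Gross \cite{cg} obtained global solutions on three-manifolds with convex boundary. For \eqref{ym}, property (P2) applies at interior points, but it leaves open the possibility that bubbles run into $\dM$ in finite time. This case does not reduce to the interior one by doubling $M$: even for trivial $A_\partial$ one would need an odd reflection, which is not a symmetry of the nonabelian equation. To our knowledge, it was not known whether solutions of \eqref{ym} are global. Our main theorem excludes boundary bubbles.

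\begin{theorem}\label{main}
Let $T<\infty$ and let $A$ be a smooth solution of \eqref{ym} on $M\times[0,T)$. Then
\begin{equation}\label{goal}
\lim_{h\to0}\ \sup_{0\le t<T}\int_{\{\dist(x,\dM)\le h\}}|F_{A(t)}|^2=0 .
\end{equation}
\end{theorem}

The obstacle is that the Dirichlet condition gives no bound on the normal part of the curvature, which enters every local conservation law through an integral over $\dM$. We use an idea of Robert and Wei \cite{rw}, who excluded boundary bubbles for a fourth order mean field equation. In their Pohozaev identity, the uncontrolled boundary density is a square multiplied by the normal component of the vector field. They dispose of it by moving the center of the dilation along the normal, and they control the solution away from the bubbles by Green's function estimates.

The stress tensor of a connection has the same structure on $\dM$, and we move the center twice. A center slightly inside $M$ shows that the bubbles stay in small fixed balls (Claim 7). A center at infinity on the exterior side shows that their mean distance to $\dM$ is almost nondecreasing (Claim 8). The second choice gives a weight of linear growth, so the decay estimates we need away from the bubbles do not have to be sharp. The use of weighted energy identities for the stress tensor, together with decay estimates, goes back for this flow to \cite{w}, where the weight is quadratic. No result of \cite{w} is used in the proof of Theorem \ref{main}.

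\medskip\noindent Combining Theorem \ref{main} with (P2), we obtain global existence.

\begin{theorem}\label{main2}
(a) Every smooth solution of \eqref{ym} on $M\times[0,T)$ extends uniquely to a smooth solution on $M\times[0,\infty)$.

(b) Let $A_0$ be any smooth connection with $A_0|_{\dM}=A_\partial$. Then \eqref{ym} has a smooth solution $A$ on $M\times(0,\infty)$ such that $g(t)^*A(t)\to A_0$ in $C^1(M)$ as $t\to0$, for some smooth gauge transformations $g(t)$ equal to the identity on $\dM$.
\end{theorem}

\noindent The gauge transformations appear in (b) because $A_0$ need not satisfy any compatibility condition. We make no assertion about bubbling as $t\to\infty$.

\medskip\noindent Other critical flows behave differently. The harmonic map flow from a surface can blow up at interior points (Chang--Ding--Ye \cite{cdy}, D\'avila--del Pino--Wei \cite{dpw}). Under a free boundary condition it can also blow up on the boundary (Sire--Wei--Zheng \cite{swz}). An earlier parabolic result in the spirit of Theorem \ref{main} is Suzuki's exclusion of boundary blow-up for a planar chemotaxis system \cite{su}.

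\medskip\noindent Section 2 contains four lemmas. Sections 3 and 4 are devoted to Theorems \ref{main} and \ref{main2} respectively.

\medskip\noindent{\bf Notation:} We embed $M$ isometrically in some $\R^N$. The distances $|x-x'|$ and $\dist$, and the open balls $B_r(x)\subset M$, are those of $\R^N$. The Riemannian distance to $\dM$ is $y$, and $n=\nabla y$ is the inner normal. Near $\dM$, the tangential part of a form $\beta$ is $\beta^\top=\beta-dy\wedge i_n\beta$. The symbol $*$ between tensors denotes a bilinear contraction. In Sections 2 and 3, constants $C$ depend only on $M$, $E$ and $A(0)$, and $a\simeq b$ means $a/C\le b\le Ca$. Integrals without a domain are over $M$.

\section{Some preliminaries}

Let $A$ be a smooth solution of \eqref{ym}. We write $D=D_A$, $F=F_A$ and $V=D^*F=-\partial_tA$. Then
\begin{equation}\label{eqs}
\partial_tF=-DV,\qquad DF=0,\qquad D^*V=0,\qquad \partial_tV+D^*DV=F*V,
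\end{equation}
\begin{equation}\label{bc}
V^\top=0\quad\mbox{and}\quad F^\top=F_{A_\partial}\quad\mbox{on }\dM .
\end{equation}
Near $\dM$, the equation $D^*V=0$ reads
\begin{equation}\label{div}
\nabla_n(i_nV)+(\Delta y)\,i_nV+\operatorname{tr}\nabla(V^\top)=0,
\end{equation}
and the last term vanishes on $\dM$. We begin with a bound on the Dirichlet heat kernel $P$ of $M$, acting on functions.

\begin{lemma}\label{heat}
For $0<\tau\le1$,
\[ 0\le P(\tau,x,x')\le C\tau^{-2}\min\Big\{1,\frac{y(x')}{\sqrt\tau}\Big\}\,e^{-|x-x'|^2/(C\tau)} . \]
\end{lemma}
\begin{proof}
The classical estimates \cite[Chapter IV, \S16]{lsu}, \cite{g} give $|\nabla_{x'}^jP|\le C\tau^{-2-j/2}e^{-|x-x'|^2/(C\tau)}$ for $j=0,1$. If $y(x')\le\sqrt\tau$, integrate $\nabla_{x'}P$ from the nearest boundary point, where $P$ vanishes.
\end{proof}

\noindent The Pohozaev identity involves the stress tensor
\[ S(X,Y)=\langle i_XF,i_YF\rangle-\tfrac12|F|^2\langle X,Y\rangle, \]
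which is symmetric and, in dimension four, trace-free.

\begin{lemma}\label{poho}
For a Lipschitz function $\phi$ and a smooth vector field $X$ on $M$,
\begin{align}
\frac12\frac d{dt}\int\phi|F|^2&=-\int\phi|V|^2+\int\langle V,i_{\nabla\phi}F\rangle,\label{en}\\
\int\langle V,i_XF\rangle&=\int\langle S,\nabla X\rangle+\int_{\dM}S(n,X).\label{po}
\end{align}
On $\dM$ we have
\begin{equation}\label{sb}
S(n,n)=\tfrac12|F|^2+O(1),\qquad |S(n,X)|\le C|F||X|\ \mbox{ if }X\perp n .
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{en}, integrate $\langle\phi F,DV\rangle$ by parts and use $D^*(\phi F)=\phi V-i_{\nabla\phi}F$. There is no boundary term because $V^\top=0$. The Bianchi identity gives $(\operatorname{div}S)(X)=-\langle V,i_XF\rangle$, whence \eqref{po}. Finally $S(n,n)=\frac12|F|^2-|F^\top|^2$, and $S(n,X)=\langle i_nF,i_XF^\top\rangle$ for $X\perp n$. So \eqref{sb} follows from \eqref{bc}.
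\end{proof}

Let $\mu_t$ be the measure $|F(t)|^2dx$. Taking $\phi=1$ gives $\mu_t(M)+\int_0^T\|V\|_2^2\,dt\le C$. Hence
\[ \omega(\tau):=\sup\Big\{\int_s^t\|V\|_2^2:\ 0\le s\le t<T,\ t-s\le\tau\Big\}\to0\quad\mbox{as }\tau\to0 . \]
For $0\le\phi\le1$ and $|t-s|\le\tau$, identity \eqref{en} yields
\begin{equation}\label{drift}
\Big|\int\phi\,d\mu_t-\int\phi\,d\mu_s\Big|\le2\omega(\tau)+C\|\nabla\phi\|_\infty\sqrt{\tau\,\omega(\tau)} .
\end{equation}
In particular $\mu_t$ converges weakly to a finite measure $\mu_T$ as $t\to T$, and \eqref{drift} holds up to $t=T$.

Next come two Bochner inequalities and a refined Kato inequality. For $V=0$ the latter is known; see R\aa de \cite{r2} and Calderbank--Gauduchon--Herzlich \cite{cgh}.

\begin{lemma}\label{boch}
Let $\beta$ be a Lipschitz form with values in the adjoint bundle such that $\beta^\top=0$ on $\dM$. Let $\psi\ge0$ be smooth and let $\kappa=0.49$. Then
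\begin{equation}\label{b1}
\int|\nabla\beta|^2\le2\int(|D\beta|^2+|D^*\beta|^2)+C\int(1+|F|)|\beta|^2,
\end{equation}
\begin{multline}\label{b2}
\int|\nabla(\psi F)|^2\le\int(|\nabla\psi||F|+\psi|V|)^2+C\int(1+|F|)\psi^2|F|^2\\
+C\int_{\dM}(\psi^2|F|^2+\psi^2+|\nabla\psi|^2),
\end{multline}
\begin{equation}\label{kato}
|\nabla F|^2\ge(1+\kappa)\big|\nabla|F|\big|^2-C|V|^2\quad\mbox{a.e.}
\end{equation}
\end{lemma}
\begin{proof}
Integrate the Weitzenb\"ock formula for an arbitrary smooth form $\beta$. Up to sign, the boundary integrand is
\[ \sum_a\big(\langle i_n\nabla_{e_a}\beta,i_{e_a}\beta\rangle-\langle i_{e_a}\nabla_{e_a}\beta,i_n\beta\rangle\big), \]
where $(e_a)$ is an orthonormal frame of $\dM$. Let $D_\partial=D_{A_\partial}$. An integration by parts on $\dM$ gives Reilly's formula (cf.\ \cite{rs,cg}) in the form
\begin{multline*}
\int|\nabla\beta|^2\le\int(|D\beta|^2+|D^*\beta|^2)+C\int(1+|F|)|\beta|^2\\
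+\int_{\dM}\big(C|\beta|^2+2|\beta||D_\partial^*\beta^\top|\big).
\end{multline*}
Now \eqref{b1} follows by density and the trace inequality
\begin{equation}\label{tr}
\int_{\dM}g^2\le C\int(|g||\nabla g|+g^2).
\end{equation}
For \eqref{b2} take $\beta=\psi F$. Use $|d\psi\wedge F|^2+|i_{\nabla\psi}F|^2=|\nabla\psi|^2|F|^2$, and note that $|D_\partial^*\beta^\top|\le C(\psi+|\nabla\psi|)$ by \eqref{bc}.

For \eqref{kato}, choose an orthonormal frame with $e_1$ parallel to $\nabla|F|$, so that $|\nabla|F||\le|\nabla_1F|$. For distinct $a,b\in\{2,3,4\}$,
\[ \nabla_1F_{ab}=\nabla_aF_{1b}-\nabla_bF_{1a},\qquad \nabla_1F_{1a}+V_a=-\sum_{c\ne1,a}\nabla_cF_{ca}. \]
Each right-hand side has two terms, and no component of $\nabla F$ occurs twice in these six identities. Thus $|\nabla_1F+e^1\wedge V|^2\le2\sum_{a\ge2}|\nabla_aF|^2$. This gives \eqref{kato} since $\kappa<\frac12$.
\end{proof}

Let $\delta$ be a function with $0\le\delta\le C$ and $|\nabla\delta|\le C$. Applying the Sobolev inequality after cutting off in $\delta$, we get
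\begin{equation}\label{sob}
\sum_{m\in\mathbb Z}\|g\|^2_{L^4(\{2^m\le\delta<2^{m+1}\})}\le C\int\big(|\nabla g|^2+\delta^{-2}g^2\big).
\end{equation}
If the part of each of these shells lying in the support of $g$ has $\mu_t$-measure at most $\ep$, it follows that
\begin{equation}\label{abs}
\int|F|g^2\le C\sqrt\ep\int\big(|\nabla g|^2+\delta^{-2}g^2\big).
\end{equation}
The last lemma gives the decay of $F$ away from finitely many boundary points, uniformly in their positions. From now on,
\[ \nu=9/20 . \]

\begin{lemma}\label{ell}
Given $n_0$, there are $\ep_*,\ell_*,C>0$, depending also on $n_0$, with the following property. Let $\cA\subset\dM$ have between $1$ and $n_0$ points, let $R>0$ and $0\le p\le11/4$, and set
\[ \delta(x)=\Big(\sum_{a\in\cA}|x-a|^{-2}\Big)^{-1/2},\qquad w(r)=\min\{(r/R)^p,(R/r)^\nu\}. \]
If $0<4h\le\ell\le\ell_*$ and $\mu_t(\{r\le\delta\le2r\})\le\ep_*$ for all $r\in[h,\ell]$, then at time $t$
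\[ \int_{\{2h\le\delta\le\ell/2\}}\frac{w(\delta)^2}{\delta^2}|F|^2\le C\Big(\int w(\delta)^2|V|^2+\frac{w(h)^2}{h^2}+\frac{w(\ell)^2}{\ell^2}\Big). \]
\end{lemma}
\begin{proof}
We replace $w$ by the comparable function $((R/r)^{p\eta}+(r/R)^{\nu\eta})^{-1/\eta}$ with $\eta=10^{-3}$. Put $s=\log\delta$ and $\alpha=d\log w/ds$. Then $-\nu\le\alpha\le11/4$, and $\alpha'=d\alpha/ds$ satisfies $|\alpha'|\le10^{-2}$.

The function $f=|x-a|^2$ satisfies $|\nabla f|^2=4f+O(f^2)$ and $\Delta f=8+O(f)$ in $M$, and $\partial_nf=O(f)$ on $\dM$. Hence $\Delta\delta^{-2}=O(\delta^{-2})$ and $\partial_n\delta^{-2}=O(\delta^{-2})$. It follows that
\begin{equation}\label{s}
\Delta s=2|\nabla s|^2+O(1),\qquad\partial_ns=O(1)\mbox{ on }\dM,\qquad|\nabla s|\le1/\delta .
\end{equation}
Let $\zeta$ be a cutoff function of $\delta$, supported in $[h,\ell]$ and equal to $1$ on $[2h,\ell/2]$, with $|\nabla\zeta|\le C/\delta$. Set $\psi=\zeta w(\delta)$, $g=\psi|F|$ and $G=\|\nabla g\|_2$. Expanding $\int|\nabla g+g\nabla s|^2\ge0$ and using \eqref{s}, we get
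\[ \int g^2|\nabla s|^2\le G^2+C\int g^2+C\int_{\dM}g^2 . \]
The same inequality holds with $\log|x-a|$ in place of $s$, for each $a\in\cA$. We sum over $a$, and use \eqref{tr} and the fact that $\delta\le\ell$ on the support of $g$. For small $\ell_*$ this gives
\begin{equation}\label{hardy}
\int\frac{g^2}{\delta^2}\le CG^2,\quad\int g^2+\int_{\dM}g^2\le C\ell G^2,\quad\int g^2|\nabla s|^2\le(1+C\ell)G^2 .
\end{equation}

Let $Q^2$ be the bracket on the right-hand side of the lemma. Since $r^\nu w(r)$ is nondecreasing and $2\nu<1$,
\[ \int_{\dM}(\psi^2+|\nabla\psi|^2)\le C\int_0^\ell w(r)^2dr\le C\ell\,w(\ell)^2\le CQ^2 . \]
Also $\int w^2|\nabla\zeta|^2|F|^2\le CQ^2$. By \eqref{kato},
\[ |\nabla(\psi F)|^2\ge|\nabla g|^2+\kappa\big|\nabla g-|F|\nabla\psi\big|^2-C\psi^2|V|^2, \]
where $|F|\nabla\psi=\alpha g\nabla s+w|F|\nabla\zeta$. Thus \eqref{b2}, \eqref{abs} and \eqref{hardy} give
\begin{multline*}
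\int\big(|\nabla g|^2+\kappa|\nabla g-\alpha g\nabla s|^2-\alpha^2g^2|\nabla s|^2\big)\\
\le C(\sqrt{\ep_*}+\ell)G^2+CQG+CQ^2 .
\end{multline*}
After an integration by parts based on \eqref{s}, the left-hand side equals
\[ (1+\kappa)G^2+\int\big[\kappa(2\alpha+\alpha')-(1-\kappa)\alpha^2\big]g^2|\nabla s|^2+O(\ell G^2). \]
The concave polynomial $1+\kappa+2\kappa\alpha-(1-\kappa)\alpha^2$ exceeds $0.32$ at $\alpha=-\nu$ and at $\alpha=11/4$. So the square bracket is at least $0.3-(1+\kappa)$. By \eqref{hardy}, the left-hand side is then at least $(0.3-C\ell)G^2$. Hence $G\le CQ$ if $\ep_*$ and $\ell_*$ are small, and the first inequality in \eqref{hardy} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

We measure the distance from the bubbles to the boundary by the layer energies
\[ L(h,t)=\mu_t(\{h\le y\le2h\}). \]
The proof is divided into eight claims. The first says that a thin strip has little energy away from the concentration points.

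\claim{1} There is $\ep_0>0$ with the following property. Let $\vartheta\in(0,1/16)$, let $r$ be small enough depending on $\vartheta$, and let $t\in[T/2,T)$. If $\Gamma\subset\dM$ and $\mu_t(B_r(a))\le\ep_0$ for all $a\in\Gamma$, then
\[ \mu_t(\{\dist(\cdot,\Gamma)\le\vartheta r\})\le C\sqrt\vartheta . \]
\begin{proof}
Choose $s\in[t-r^2,t]$ with $r^2\|V(s)\|_2^2\le\omega(r^2)\le1$. By \eqref{drift}, $\mu_s(B_{r/2}(a))\le2\ep_0$ for $a\in\Gamma$. If $\ep_0$ is small, then \eqref{b2}, \eqref{tr} and the Sobolev inequality give, at time $s$,
\[ \|F\|_{L^4(B_{r/4}(a))}^2\le C\int_{B_{r/2}(a)}(|V|^2+r^{-2}|F|^2)+Cr . \]
The set $B_{r/4}(a)\cap\{y\le4\vartheta r\}$ has volume at most $C\vartheta r^4$. We apply H\"older's inequality on it and sum over a maximal $r/16$-separated subset of $\Gamma$. There are at most $Cr^{-3}$ balls and they have bounded overlap. We obtain $\mu_s(\{\dist(\cdot,\Gamma)\le2\vartheta r\})\le C\sqrt\vartheta$, and return to time $t$ by \eqref{drift}.
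\end{proof}

\claim{2} For each $\ep\in(0,\ep_0/2)$ there are $\ep_1\in(0,\ep)$, $\Lambda>1$ and $r_1>0$ with the following property. Let $t\in[T/2,T)$ and $0<\Lambda d\le r\le r_1$, and assume that $L(h,t)\le4\ep_1$ for $d\le h\le2r$. If $a\in\dM$ and $\mu_t(B_r(a))\ge\ep$, then $\mu_t(B_{\Lambda d}(b))\ge\ep_0$ for some $b\in\dM$ with $|b-a|\le4r$.
\begin{proof}
Choose $\vartheta$ so that $C\sqrt\vartheta<\ep/2$ in Claim 1. Put $\Lambda=2/\vartheta$, $m=\lceil\log_2(4/\vartheta)\rceil$ and $\ep_1=\ep/(8m)$. The set $B_r(a)\cap\{y\ge\vartheta r/2\}$ is covered by $m$ layers, so it has energy at most $\ep/2$. The rest of $B_r(a)$ lies within $\vartheta r/2$ of $\Gamma=\dM\cap B_{2r}(a)$. By Claim 1, some $a'\in\Gamma$ must satisfy $\mu_t(B_{r/2}(a'))>\ep_0$. We repeat this step until the radius drops below $\Lambda d$. The centers move by at most $4r$ in total.
\end{proof}

We now fix $\ep$, small in terms of $M$, $E$ and $A(0)$ as required in Claims 5--7. This fixes $\ep_1$ and $\Lambda$. We choose a small $h_0>0$ with $\mu_T(\{0<y\le4h_0\})<\ep_1/2$. Finally, $\theta\in(0,1/2)$ is a parameter to be chosen at the very end. The constants $C$ depend neither on $\ep$ nor on $\theta$.

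From now on we assume that \eqref{goal} fails. The next claim selects time intervals during which the bubbles approach the boundary by a factor $\theta$.

\claim{3} There are $d_k,\ell_k\to0$ with $\ell_k/d_k\to\infty$, and times $t_k\to T$ and $t_k'\in[t_k,t_k+\ell_k^2]$ with $t_k'+\theta^2\ell_k^2<T$, such that
\begin{itemize}
\item[(i)] $L(h,t)\le4\ep_1$ for $d_k\le h\le h_0/2$ and $t_k-\ell_k^2\le t<T$;
\item[(ii)] $L(h_k,t_k)\ge\ep_1$ for some $h_k\in[\theta d_k/2,d_k]$;
\item[(iii)] $L(h,t)\le4\ep_1$ for $\theta^2d_k\le h\le h_0/2$ and $t_k'<t<T$.
\end{itemize}
\begin{proof}
Let $\mathcal S=\{(h,t)\in(0,h_0]\times[T/2,T):L(h,t)\ge\ep_1\}$. Suppose that $\mathcal S$ has no points with $t$ near $T$. For such $t$ we let $d\to0$ in Claim 2. Since $F(t)$ is bounded, all boundary balls of radius at most $\min\{r_1,h_0/2\}$ have energy less than $\ep$. Claim 1 with $\Gamma=\dM$ then gives \eqref{goal}. So $\mathcal S$ has points with $t\to T$.

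Apply \eqref{drift} between $t$ and $T$ to a cutoff supported in $\{h/2\le y\le4h\}$. By the choice of $h_0$,
\begin{equation}\label{slow}
h=o(\sqrt{T-t})\quad\mbox{for }(h,t)\in\mathcal S,\ t\to T .
\end{equation}
Hence $\tau_j=\max\{t:(h,t)\in\mathcal S,\ h\ge\theta^j\}$ is defined for large $j$, and $\tau_j<T$, $\tau_j\uparrow T$. Let $\Delta_j=\tau_{j+1}-\tau_j$, which is positive for infinitely many $j$. We shall select indices $j$ with $\Delta_{j-1}>0$ and take
\[ t_k=\tau_j,\qquad t_k'=\tau_{j+1},\qquad d_k=2\theta^{j-1}. \]
Then (ii) and (iii) hold, and so does (i) for $t>\tau_{j-1}$. There are two cases.

Assume first that $\theta^{-2j}\Delta_j$ is bounded along infinitely many $j$ with $\Delta_{j-1}>0$. By \eqref{slow}, we can let $\ell_k/d_k\to\infty$ so slowly that
\[ \ell_k^2=o(T-t_k)\quad\mbox{and}\quad(\ell_k/d_k)^2\,\omega(T-t_k)\to0 . \]
For $t\in[t_k-\ell_k^2,t_k]$ and $d_k\le h\le h_0/2$, inequality \eqref{drift} gives
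\[ L(h,t)\le L(h/2,t_k)+L(h,t_k)+L(2h,t_k)+o(1)\le4\ep_1 . \]
All requirements are then met.

Otherwise, $\Delta_{j-1}>0$ implies $\Delta_j>0$ for large $j$, and so $\theta^{-2j}\Delta_j\to\infty$ along all $j$. Thus the set $\mathcal J=\{j:\Delta_{j+1}\ge\theta^2\Delta_j\}$ is infinite. If $j\in\mathcal J$ and $\Delta_{j-1}\le\Delta_j$, then $j-1\in\mathcal J$. If this inequality held for all large $j\in\mathcal J$, backward induction would contradict $\Delta_j\to0$. So infinitely many $j\in\mathcal J$ satisfy $\Delta_{j-1}>\Delta_j$. For these we take $\ell_k^2=\Delta_j$.
\end{proof}

We write $d=d_k$ and $\ell=\ell_k$. All statements below are for large $k$, and $o(\cdot)$ refers to $k\to\infty$ with $\theta$ fixed. Set
\[ H=\Lambda d,\qquad\gamma=\ell/H\to\infty,\qquad R=H\gamma^{\nu}. \]
Then $H\ll R\ll\ell$, and
\begin{equation}\label{R2}
R^2=H\cdot H^{1/10}\ell^{9/10}=o(H).
\end{equation}
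Let $I=[t_k,t_k'+R^2]$ and $I'=[t_k-\ell^2,t_k'+R^2]$. These are compact subintervals of $[T/2,T)$, and
\[ \cD:=\int_{I'}\|V\|_2^2\,dt\le\omega(3\ell^2)\to0 . \]
For $t\in I'$ we define the concentration set
\[ Z_t=\{a\in\dM:\mu_t(B_H(a))\ge\ep_0\}. \]

\claim{4} For $s,t\in I'$, the set $Z_t$ is nonempty and
\begin{equation}\label{move}
\dist(a,Z_t)\le8H+4\sqrt{|t-s|}\quad\mbox{for all }a\in Z_s .
\end{equation}
Moreover, there is $r_2>0$ independent of $k$ such that
\begin{equation}\label{whit}
\mu_t(B_{r/100}(x))\le8\ep\quad\mbox{if }r=\dist(x,Z_t)\in[100H,r_2].
\end{equation}
\begin{proof}
If $Z_{t_k}$ were empty, Claim 2 would give $\mu_{t_k}(B_\ell(a))<\ep$ for all $a\in\dM$. Claim 1 would then contradict (ii). Next let $a\in Z_s$ and $r=2H+\sqrt{|t-s|}$. By \eqref{drift}, $\mu_t(B_r(a))\ge\ep_0/2$. So Claim 2 gives $Z_t\ne\emptyset$ and \eqref{move}.

For \eqref{whit}, if $y(x)\ge r/25$ the ball lies in two layers to which (i) applies. Otherwise it lies in $B_{r/20}(a)$, where $a\in\dM$ is the point nearest to $x$. Since $\dist(a,Z_t)>r/5$, Claim 2 gives $\mu_t(B_{r/20}(a))<\ep$.
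\end{proof}

Let $\cA_t$ be a maximal $2H$-separated subset of $Z_t$. It has at most $n_0=\lfloor\mu_0(M)/\ep_0\rfloor$ points, a bound independent of $\ep$. Let $\delta_t$ be the function associated with $\cA_t$ in Lemma \ref{ell}. The function
\[ H+\inf\{|x-a|+\sqrt{|t-s|}:\ s\in I',\ a\in Z_s\} \]
is $1$-Lipschitz for the parabolic distance on $\R^N\times\R$. A Whitney partition of unity provides a smooth function $\sigma(x,t)$ comparable to it, with
\begin{equation}\label{sig1}
|\nabla\sigma|\le C,\qquad|\nabla^2\sigma|+|\partial_t\sigma|\le C/\sigma .
\end{equation}
By \eqref{move}, for $t\in I'$,
\begin{equation}\label{sig2}
\sigma\simeq H+\dist(\cdot,Z_t)\simeq H+\delta_t,\qquad y\le C\sigma,\qquad|\{\sigma(\cdot,t)\le r\}|\le Cr^4 .
\end{equation}
Covering shells by boundedly many balls as in \eqref{whit}, we find a constant $C_0$ such that
\begin{equation}\label{shell}
\mu_t(\{r\le\sigma\le2r\})+\mu_t(\{r\le\delta_t\le2r\})\le C\ep\quad\mbox{for }C_0H\le r\le2\ell .
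\end{equation}

The fifth claim gives the decay of $V$. Its tangential part gains one power of decay from the Dirichlet heat kernel, and its normal part is recovered from \eqref{div}.

\claim{5} Let $W=\min\{(\sigma/H)^{1/2},(\ell/\sigma)^\nu\}$. Then
\[ \int_I\int W^2|V|^2\le C\cD . \]
\begin{proof}
Let $\zeta_0$ be a standard cutoff function of $\sigma$, supported in $[C_0H,2\ell]$ and equal to $1$ on $[2C_0H,\ell]$. Let $\eta(t)\in[0,1]$ vanish at $t_k-\ell^2$ and equal $1$ on $I$, with $|\eta'|\le C\ell^{-2}$. Put $\zeta=\eta\zeta_0$ and $\psi=W\sigma\zeta$. We have
\begin{equation}\label{W}
W\le C\mbox{ where }\zeta_0\ne1,\qquad W\sigma\le C\ell\mbox{ where }\zeta_0\ne0 .
\end{equation}
With \eqref{sig1}, this gives
\begin{equation}\label{psi}
|\nabla\psi|^2+|\psi\,\partial_t\psi|+\sigma^{-2}\psi^2\le C(W^2\zeta^2+1).
\end{equation}
Write $\|\cdot\|$ for the norm of $L^2(M\times I')$, and let $Q=\|W\zeta V\|+\sqrt\cD$, which is finite. By \eqref{W}, it suffices to show that $Q\le C\sqrt\cD$.

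\smallskip\noindent{\it Step 1: the gradient of $V$.} Test the last equation in \eqref{eqs} with $\psi^2V$. Since $V^\top=0$ on $\dM$,
\[ \frac12\frac d{dt}\int\psi^2|V|^2+\int|D(\psi V)|^2\le\int\big(|\psi\,\partial_t\psi|+|\nabla\psi|^2+C|F|\psi^2\big)|V|^2 . \]
Moreover $|D^*(\psi V)|\le|\nabla\psi||V|$. We apply \eqref{b1}, absorb the terms containing $F$ by \eqref{abs} and \eqref{shell}, and integrate in time. The same argument works with $W$ replaced by $1$. We obtain
\begin{equation}\label{cac}
\|\nabla(\psi V)\|+\|\psi\nabla V\|\le CQ,\qquad\|\sigma\zeta\nabla V\|\le C\sqrt\cD .
\end{equation}

\smallskip\noindent{\it Step 2: the tangential part.} By \eqref{eqs} and the Weitzenb\"ock formula, near $\dM$ we have
\begin{equation}\label{top}
|(\partial_t+\nabla^*\nabla)(V^\top)|\le C(|F||V|+|\nabla V|+|V|).
\end{equation}
The function $v=\eta\zeta_0^2|V^\top|$ vanishes on $\dM$ and at the initial time of $I'$. By Kato's inequality it satisfies $(\partial_t-\Delta)v\le Cf$ weakly, where $f=\zeta|F||V|+f_0$ and
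\[ f_0=\zeta(|\nabla V|+|V|)+\ell^{-2}\zeta_0|V|+1_{\{0<\zeta_0<1\}}\big(\sigma^{-2}|V|+\sigma^{-1}\zeta|\nabla V|\big). \]
Thus $v\le C\mathcal Pf$, where $\mathcal P$ is the Duhamel operator with kernel $P$. By \eqref{W} and \eqref{cac},
\begin{equation}\label{f0}
\|W\sigma^2f_0\|\le C\sqrt\cD .
\end{equation}

Let $U_m=\{2^m\le\sigma<2^{m+1}\}\subset M\times I'$, and let $\|f\|_{(m)}$ be the norm of $1_{U_m}f$ in $L^2(I';L^{4/3}(M))$. We claim that
\begin{equation}\label{schur}
\|1_{U_l}\mathcal P(1_{U_m}f)\|\le C\,2^m\,2^{-|l-m|}\,\|f\|_{(m)} .
\end{equation}
Put $r=2^l$ and $s=2^m$. The time slices of $U_l$ and $U_m$ have volumes at most $Cr^4$ and $Cs^4$, and $y\le Cs$ on $U_m$. If $|l-m|$ exceeds a fixed constant $m_0$, the parabolic distance between $U_l$ and $U_m$ is at least $\max\{r,s\}/C$. Consider $P(\tau)$ as an operator from $L^{4/3}$ of a slice of $U_m$ to $L^2$ of the slice of $U_l$ a time $\tau$ later. By Lemma \ref{heat}, its norm is at most
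\[ \left\{\begin{array}{ll}
Cr^2s^2(\tau+r^2)^{-5/2}&\mbox{if }l>m+m_0,\\
C\min\{\tau^{-1/2},s^3\tau^{-2}\}&\mbox{if }|l-m|\le m_0,\\
Cr^2s\,(\tau+s^2)^{-2}&\mbox{if }l<m-m_0 .
\end{array}\right. \]
The integrals of these bounds in $\tau$ are at most $Cs^2/r$, $Cs$ and $Cr^2/s$. So \eqref{schur} follows from Young's inequality in time.

The values of $W$ on $U_l$ and $U_m$ differ by a factor of at most $C2^{|l-m|/2}$. Therefore \eqref{schur} yields $\|Wv\|^2\le C\sum_m\|W\sigma f\|_{(m)}^2$. By H\"older's inequality and \eqref{f0}, the term $f_0$ contributes at most $C\cD$. By \eqref{shell}, \eqref{sob} and \eqref{cac}, the term $\zeta|F||V|$ contributes at most $C\ep Q^2$. Using \eqref{W} once more, we get
\begin{equation}\label{t1}
\|W\zeta V^\top\|^2\le C\ep Q^2+C\cD .
\end{equation}
Now test the equation behind \eqref{top} with $\psi^2V^\top$, which vanishes on $\dM$. By \eqref{psi}, \eqref{abs}, \eqref{cac} and \eqref{t1},
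\begin{equation}\label{t2}
\|\psi\nabla(V^\top)\|^2\le C(\sqrt\ep+\ell)Q^2+C\cD .
\end{equation}

\smallskip\noindent{\it Step 3: the normal part.} Fix $t$ and a normal geodesic, parametrized by $y$. Along it, $\sigma(y)\simeq\sigma(0)+y$ by \eqref{sig1} and \eqref{sig2}. The product $\sigma^\nu W$ is a nondecreasing function of $\sigma$. Hence $W(y')\le CW(y)(\sigma(y)/y')^\nu$ for $y'\le y$. As $2\nu<1$,
\[ \Psi(y):=\int_0^yW^2\,dy'\le CW(y)^2\sigma(y). \]
The function $q=\zeta|i_nV|$ vanishes for $y\ge C\ell$, so $\int W^2q^2\,dy=-2\int\Psi qq'\,dy$. By the Cauchy--Schwarz inequality,
\[ \int W^2q^2\,dy\le C\int W^2\sigma^2|q'|^2\,dy . \]
By \eqref{div}, $|q'|\le C\zeta(|\nabla(V^\top)|+|V|)+|\nabla\zeta||V|$. Integrating over $\dM\times I'$ and using \eqref{W}, we find
\begin{equation}\label{t3}
\|W\zeta\,i_nV\|^2\le C\|\psi\nabla(V^\top)\|^2+C\ell^2Q^2+C\cD .
\end{equation}
Estimates \eqref{t1}--\eqref{t3} give $Q^2\le C(\sqrt\ep+\ell)Q^2+C\cD$. Since $\ep$ is small and $\ell\to0$, the claim follows.
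\end{proof}

\claim{6} For every fixed $c\in(0,1)$,
\begin{equation}\label{flux}
\int_I\mu_t\big(\{cR\le\dist(\cdot,Z_t)\le R/c\}\big)\,dt=o(RH).
\end{equation}
Moreover, there is $t_k''\in I$ such that, with $C(c)$ independent of $\theta$,
\begin{equation}\label{end}
\int_{\{\dist(\cdot,Z_{t_k''})\le R/c\}}y\,d\mu_{t_k''}\le C(c)\,\theta^2H+o(H).
\end{equation}
\begin{proof}
We have $H/R=\gamma^{-0.45}$ and $(R/\ell)^{2\nu}=\gamma^{-0.495}\le H/R$. So for $p\ge1/2$, the weight $w$ of Lemma \ref{ell} satisfies
\begin{equation}\label{wW}
w(r)^2\le C\,\frac HR\,W^2\quad\mbox{at points where }\sigma\simeq H+r .
\end{equation}
By \eqref{shell}, Lemma \ref{ell} applies with $\cA=\cA_t$, $h=C_0H$ and $p=11/4$. We integrate over $I$, which has length at most $2\ell^2$, and use \eqref{wW} and Claim 5. The left-hand side of \eqref{flux} is then bounded by
\begin{multline*}
C(c)R^2\Big(\frac HR\,\cD+\gamma^2\Big(\frac HR\Big)^{11/2}+\Big(\frac R\ell\Big)^{2\nu}\Big)\\
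=C(c)RH\big(\cD+\gamma^{-0.025}+\gamma^{-0.045}\big).
\end{multline*}
This proves \eqref{flux}.

By Claim 5, there is $t_k''\in(t_k',t_k'+R^2]$ at which $\int W^2|V|^2\le C\cD/R^2$. At this time, define $Z'$, $\cA'$ and $\delta'$ as before, with $H'=\theta^2H$ in place of $H$. By (iii), Claim 2 applies with $\theta^2d$ in place of $d$. Thus $Z'\subset Z_{t_k''}$, and every point of $Z_{t_k''}$ is within $4H$ of $Z'$. Hence $\sigma\simeq H+\delta'$. Also \eqref{whit} holds for $Z'$ and $H'$, so the shell bound in \eqref{shell} holds for $\delta'$ down to $r=C_0H'$.

Apply Lemma \ref{ell} with $\cA=\cA'$, $h=C_0H'$ and $p=3/2$. On the domain of integration in \eqref{end} we have $y\le C\delta'\le C(c)R^3w(\delta')^2/\delta'^2$. The region $\{\delta'\le2h\}$ contributes at most $CH'$. So the integral is at most
\[ C(c)\Big(H'+R^2H\int W^2|V|^2+\frac{R^3}{\ell^2}\Big(\frac R\ell\Big)^{2\nu}\Big)\le C(c)H\Big(\theta^2+\cD+\frac{R^2}{\ell^2}\Big), \]
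which is \eqref{end}.
\end{proof}

We now group the concentration points. Let $K\ge8$ be a constant, to be fixed in Claim 7. There are $\rho\in[R,(9K)^{n_0}R]$ and points $a_i\in\cA_{t_k}$ such that
\begin{equation}\label{group}
Z_{t_k}\subset\bigcup_iB_{\rho/K}(a_i),\qquad|a_i-a_j|\ge8\rho\quad\mbox{for }i\ne j .
\end{equation}
Indeed, start with $\rho=R$ and all the points of $\cA_{t_k}$. Whenever two points are closer than $8\rho$, discard one of them and replace $\rho$ by $9K\rho$.

Let $\chi_i$ be a smooth cutoff supported in $B_{2\rho}(a_i)$ and equal to $1$ on $B_\rho(a_i)$, with $|\nabla\chi_i|\le C/\rho$. Put
\[ \chi=\sum_i\chi_i,\qquad\cN=\bigcup_i\big(B_{2\rho}(a_i)\setminus B_\rho(a_i)\big). \]
Our first application of the Pohozaev identity has its center inside $M$.

\claim{7} For a suitable $K$ and all $t\in I$, the set $Z_t$ lies in the union of the balls $B_{\rho/2}(a_i)$ and meets each of them.
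\begin{proof}
The set $\{(a,t):t\in I,\ a\in Z_t\}$ is compact. Let $t^*$ be the first time in $I$ at which $Z_t\not\subset\bigcup_iB_{\rho/4}(a_i)$, or the right endpoint of $I$ if there is no such time. Applying \eqref{move} over time steps of length at most $H^2$, we see that the assertion holds on $[t_k,t^*]$. On this interval $\rho/2\le\dist(\cdot,Z_t)\le3\rho$ in $\cN$. So by \eqref{flux},
\begin{equation}\label{flux2}
\int_{t_k}^{t^*}\mu_t(\cN)\,dt=o(\rho H).
\end{equation}
It remains to rule out a point $b\in Z_{t^*}$ with $\rho/4\le|b-a_i|<\rho/2$. Suppose that there is one, and set
\[ z=a_i+C_1\rho^2\,n(a_i)\in\R^N,\qquad q(x)=|x-z|^2 . \]
For $x\in\dM$ we have $\langle x-a_i,n(x)\rangle=O(|x-a_i|^2)$. So we can fix $C_1$ such that
\[ -C\rho^2\le\partial_nq\le-\rho^2\quad\mbox{on }\dM\cap B_{2\rho}(a_i). \]
Since $|\nabla q|\le C\rho$, \eqref{sb} gives on this set
\[ S(n,\nabla q)\le-\tfrac12\rho^2|F|^2+C\rho|F|+C\rho^2\le C . \]
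In $B_{2\rho}(a_i)$, the component of $x-z$ normal to $M$ is $O(\rho^2)$. Hence $\nabla^2q$ is twice the metric up to $O(\rho^2)$. As $S$ is trace-free, $|\langle S,\nabla^2q\rangle|\le C\rho^2|F|^2$. Lemma \ref{poho} with $\phi=\chi_iq$ and $X=\chi_i\nabla q$ now gives
\[ \frac d{dt}\int\chi_iq\,d\mu_t\le C\rho^2\big(1+\|V\|_2^2\big)+C\mu_t(\cN). \]
By \eqref{flux2}, the integral of the right-hand side over $[t_k,t^*]$ is $o(\rho^2)$.

By \eqref{group}, $\frac12|x-a_i|\le\dist(x,Z_{t_k})\le|x-a_i|$ whenever $2\rho/K\le|x-a_i|\le2\rho$. So by \eqref{whit}, each dyadic annulus in this range has energy at most $C\ep$ at time $t_k$. On the other hand, $q\ge\rho^2/25$ and $\chi_i=1$ on $B_H(b)$. Therefore
\[ \frac{\ep_0\rho^2}{25}\le\int\chi_iq\,d\mu_{t^*}\le\int\chi_iq\,d\mu_{t_k}+o(\rho^2)\le C(K^{-2}+\ep)\rho^2+o(\rho^2), \]
with $C$ independent of $K$ and $\ep$. This is a contradiction for $K$ large and $\ep$ small.
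\end{proof}

From now on $K$ is fixed, so that $\rho\simeq R$. In the second application the center is at infinity on the exterior side, and the weight becomes linear.

\claim{8} Let $J(t)=\int y\chi\,d\mu_t$. Then $J(t)\ge J(t_k)-o(H)$ uniformly for $t\in I$.
\begin{proof}
Let $p_i(x)=\langle x-a_i,n(a_i)\rangle$. On $B_{2\rho}(a_i)$ we have $p_i=y+O(\rho^2)$ and $\nabla p_i=n+O(\rho)$. The Hessian of $p_i$ vanishes at $a_i$. In coordinates centered at $a_i$, write $(\nabla^2p_i)_{jl}=c_{jlm}x^m+O(|x|^2)$. The one-form
\[ Y_j=\tfrac12(c_{jlm}+c_{jml}-c_{lmj})\,x^lx^m \]
has symmetrized covariant derivative $c_{jlm}x^m+O(|x|^2)$. So the vector field $X_i$ dual to $dp_i-Y$ satisfies, on $B_{2\rho}(a_i)$,
\[ |X_i-\nabla p_i|\le C\rho^2,\qquad|\langle S,\nabla X_i\rangle|\le C\rho^2|F|^2 . \]
Since $X_i=n+O(\rho)$, \eqref{sb} gives
\[ S(n,X_i)\ge\tfrac14|F|^2-C\ge-C\quad\mbox{on }\dM\cap B_{2\rho}(a_i). \]
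Apply Lemma \ref{poho} with $\phi=\sum\chi_ip_i$ and $X=\sum\chi_iX_i$. We have $|\nabla\phi-X|\le C\rho^2+C1_{\cN}$, and we obtain
\begin{multline*}
\frac d{dt}\int\phi\,d\mu_t\ge-C\int(y\chi+\rho1_{\cN})|V|^2-\frac C\rho\,\mu_t(\cN)\\
-C\rho^2\big(1+\|V\|_2^2\big).
\end{multline*}
By Claim 7, $\sigma\le CR$ on $\bigcup_iB_{2\rho}(a_i)$, so that $W^2=\sigma/H$ there for large $k$. Also $\sigma\simeq\rho$ on $\cN$. Thus $y\chi+\rho1_{\cN}\le CHW^2$. By Claim 5, \eqref{flux} and \eqref{R2}, each of the three terms on the right has integral $o(H)$ over $I$. Finally, $|\int\phi\,d\mu_t-J(t)|\le C\rho^2=o(H)$.
\end{proof}

We can now conclude. Let $\Gamma=\dM\setminus\bigcup_iB_{\rho/2}(a_i)$. By \eqref{group} and Claim 2, $\mu_{t_k}(B_{\rho/20}(a))<\ep$ for all $a\in\Gamma$. Points with $y\le2d$ and $\chi\ne1$ lie within $2d=o(\rho)$ of $\Gamma$. By Claim 1, they carry energy $o(1)$ at time $t_k$. Hence (ii) gives $J(t_k)\ge\ep_1\theta d/4$. By Claim 7, the bound \eqref{end} applies to $J(t_k'')$, with $c$ independent of $\theta$. Claim 8 then yields
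\[ \tfrac14\ep_1\theta d\le J(t_k)\le J(t_k'')+o(d)\le C\Lambda\theta^2d+o(d). \]
This is impossible if $\theta<\ep_1/(4C\Lambda)$. The proof of Theorem \ref{main} is complete.

\section{Proof of Theorem \ref{main2}}

Let $A$ be a smooth solution on $M\times[0,T)$ with $T<\infty$. In this section constants may depend on $A$. By Theorem \ref{main} and (P2), the measure $\mu_T$ has no atoms. What remains is to adapt the continuation argument behind (P1) to the Dirichlet condition.

We first bound $V$. Since $\mu_T$ has no atoms, $\sup_{x,t}\mu_t(B_r(x))\to0$ as $r\to0$. By a partition of unity and the Sobolev inequality, for each $\eta>0$ there is $C_\eta$ such that
\[ \int|F|g^2\le\eta\int|\nabla g|^2+C_\eta\int g^2\quad\mbox{for all }t<T . \]
Testing the equation for $V$ with $V$ and using \eqref{b1}, we get $\frac d{dt}\|V\|_2^2\le C\|V\|_2^2$. Then \eqref{b2} with $\psi=1$ shows that $\|F(t)\|_4$ is bounded on $[0,T)$. By \eqref{eqs}--\eqref{div},
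\[ (\partial_t-\Delta)|V|^2\le C(1+|F|)|V|^2\ \mbox{ in }M,\qquad\big|\partial_n|V|^2\big|\le C|V|^2\ \mbox{ on }\dM . \]
The potential is bounded in $L^4(M)$, and $4>\frac12\dim M$. Moser's iteration, with \eqref{tr} for the boundary term, shows that $V$ is bounded on $M\times[0,T)$.

Next we bound all derivatives. The form $a=A-A(0)=-\int_0^tV$ is bounded and Lipschitz in $t$. Denote by a subscript $0$ the objects associated with $A(0)$. Then
\begin{equation}\label{lin}
\left\{\begin{array}{l}
(\partial_t+D_0^*D_0+D_0D_0^*)V=a*\nabla_0V+(\nabla_0a+a*a+F_0)*V,\\
V^\top=0\quad\mbox{and}\quad D_0^*V=a*V\quad\mbox{on }\dM .
\end{array}\right.
\end{equation}
In a frame adapted to $\dM$ this system is diagonal to leading order. By the computation in \eqref{div}, the tangential components satisfy Dirichlet conditions and the normal component satisfies a Neumann condition. The linear theory of \cite[Chapter IV]{lsu} therefore applies.

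Fix $p>6$ and let $\Phi(t)=\|V\|^p_{W^{2,1}_p(M\times(0,t))}$. Since $a$ and $V$ are bounded, the data in \eqref{lin} are estimated linearly in terms of $\nabla_0a$ and of lower order norms of $V$. The latter are absorbed by interpolation. For $T/2\le t<T$, the $L^p$ estimate gives
\[ \Phi(t)\le C+C\int_0^t\|\nabla_0a(s)\|_p^p\,ds\le C+C\int_0^t\Phi(s)\,ds . \]
By Gronwall's lemma $\Phi$ is bounded. So $V$, and hence $a$, belongs to a parabolic H\"older space $C^{1+\alpha}$ up to time $T$. If $a\in C^{m+\alpha}$ with $m\ge1$, the Schauder estimates for \eqref{lin} give $V\in C^{m+1+\alpha}$, and hence $a\in C^{m+1+\alpha}$. Thus $A$ is smooth on $M\times[0,T]$.

To continue the solution we use DeTurck's device, as in \cite{st}. Let $\hat A(t)$ be a smooth extension of $A$ past $T$ with $\hat A|_{\dM}=A_\partial$. We look for $\tilde A=\hat A+u$ with $u(T)=0$ and
\begin{equation}\label{dt}
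\left\{\begin{array}{l}
\partial_t\tilde A+D_{\tilde A}^*F_{\tilde A}+D_{\tilde A}\xi=0,\quad\mbox{where }\xi=D_{\hat A}^*u,\\
u^\top=0\quad\mbox{and}\quad\xi=0\quad\mbox{on }\dM .
\end{array}\right.
\end{equation}
This is a semilinear parabolic system for $u$, with linear boundary conditions of the same type as in \eqref{lin}. Its forcing term $\partial_t\hat A+D_{\hat A}^*F_{\hat A}$ vanishes to infinite order at $t=T$, so all compatibility conditions hold. The linear theory and the contraction principle give a smooth solution for a short time, vanishing to infinite order at $T$. Solve $\partial_tg=\xi g$ with $g(T)=\mathrm{Id}$. Then $g=\mathrm{Id}$ on $\dM$, and $g^*\tilde A$ is a smooth continuation of $A$ that solves \eqref{ym}.

If $A_1$ and $A_2$ are smooth solutions, then $u=A_1-A_2$ has $u^\top=0$ on $\dM$. On compact time intervals,
\[ \frac12\frac d{dt}\|u\|_2^2=-\int\big(\langle F_{A_1},D_{A_1}u\rangle-\langle F_{A_2},D_{A_2}u\rangle\big)\le C\|u\|_2^2 . \]
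So the continuation is unique, and the maximal existence time is infinite. This proves (a).

For (b), solve \eqref{dt} from $t=0$, with $\hat A=A_0$ and $u(0)=0$. The $L^p$ theory with $p>6$ gives a solution in $W^{2,1}_p$ on some interval $[0,2t_0]$. It is smooth for $t>0$, and $u(t)\to0$ in $C^1$ as $t\to0$. Solve $\partial_tg=\xi g$ on $(0,2t_0]$ with $g(t_0)=\mathrm{Id}$. Then $A=g^*\tilde A$ is a smooth solution of \eqref{ym} for $0<t\le2t_0$, and $(g^{-1})^*A\to A_0$ in $C^1$. By (a), it extends to all positive times. This completes the proof of Theorem \ref{main2}.

\end{document}
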